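# Signed Mechanisms Generate the Nested Markov Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a strictly positive distribution lies in the nested Markov model of a directed acyclic graph with hidden variables if and only if the graph can generate it when conditional probabilities are allowed to be negative. This proves a conjecture of Becsi and Hoban for positive distributions, on every graph and all finite state spaces. For distributions with zeros we describe the signed model exactly: it contains the nested model, and can be strictly larger. The proof decomposes a distribution along a directed hypergraph of mechanisms that share targets, and drives each mechanism with its own independent noise. The same construction handles interventions. It determines all polynomial equalities that a graph imposes on an arbitrary collection of experiments, extending Evans's completeness theorem beyond observational data.

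## 1 Introduction

A causal graph with hidden variables constrains observed data in two ways. It imposes *equalities*, such as conditional independencies and the Verma constraint [13], and *inequalities*, such as Bell's. The equalities found by the algorithm of Tian and Pearl [12] define the *nested Markov model* [6, 11]. Evans [5] proved that, for discrete observational data, there are no others. Yet the nested model is defined by a list of constraints, and it contains distributions that no ordinary causal model on the graph produces.

In the Bell scenario, the gap has a simple explanation. The equalities are the no-signalling conditions, and every distribution satisfying them has a hidden-variable model with negative probabilities [1, 2]. So the inequalities express nothing but positivity of the hidden mechanisms. This suggests a general question: *if we keep the graph and drop positivity, do we get exactly the nested Markov model?*

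Becsi and Hoban [4] conjectured that we do. They confirmed this for a class of networks, and gave separate constructions for the triangle network. The difficulty in general is that several independent hidden variables make the model nonlinear, so the linear algebra that handles the Bell scenario no longer applies. Evans's theorem does not answer the question either. It shows that signed models fill a dense part of the nested model in the Zariski sense, but not that they reach any given point.

Our approach resembles work of Richardson, Peters, and Halpern [10] on qualitative mechanism independence. They describe a distribution by a *directed hypergraph* of mechanisms, in which several mechanisms may share a target. They certify such a description by a *witness*, which supplies one independent noise variable per hyperarc. We use a hypergraph with one hyperarc for each set of variables that is connected by confounding. Every nested distribution turns out to be a superposition of mechanisms along this hypergraph, in a unique way (Theorem 4). The noise for a hyperarc can then be divided among the hidden variables that connect its targets, giving a signed model on the original graph (Proposition 6).

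This settles the conjecture (Corollary 3). It holds for all strictly positive distributions. On the boundary one inclusion survives, and the other can fail (Example 3).

The construction proves more, because it reproduces interventional distributions too (Theorem 2). Kang and Tian [9] studied the polynomial equalities that a hidden-variable graph imposes on a collection of experiments, using computer algebra and reductions for special graphs. We determine these equalities for every graph and every collection (Theorem 8). To our knowledge, completeness for general graphs was previously known only for observational data [5].

## 2 Signed Models and Nested Systems

Throughout, $G$ is a finite directed acyclic graph with observed nodes $V$ and hidden nodes $L$. Hidden nodes may have parents. Each $v\in V$ takes values in $\mathcal X_v=\{0,\dots,n_v-1\}$, where $n_v\ge2$. We write $\mathrm{Pa}(w)$ for the parents of a node $w$ in $G$. All proofs are in Appendix A.

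**Definition 1.** A *signed model* on $G$ gives each hidden node a finite state space, and each node $w$ a real-valued kernel $k_w(x_w\mid x_{\mathrm{Pa}(w)})$ with $\sum_{x_w}k_w=1$. The model is *ordinary* if all kernels are nonnegative. For $C\subseteq V$, its *response on $C$* is the function
$$q_C(x_V)=\sum_{x_L}\ \prod_{w\in C\cup L}k_w(x_w\mid x_{\mathrm{Pa}(w)}).$$
The *quasi set* $\mathcal Q(G)$ consists of the probability distributions that equal $q_V$ for some signed model. □

In an ordinary model, $q_V$ is the observed distribution, and $q_C$ is the distribution of $X_C$ under the intervention that sets $X_{V\setminus C}=x_{V\setminus C}$.

**Example 1.** In the triangle network, each pair of three observed bits has its own hidden parent. No ordinary model makes the bits uniform and all equal [8], but a signed one does. Write the bits as $\pm1$, let the hidden variables be fair signs, and let $s_v$ be the sum of the two signs seen by $v$. With $k_v=(1+x_vs_v)/2$, we get
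$$q_V=\tfrac18(1+x_1x_2+x_1x_3+x_2x_3),$$
as required. Becsi and Hoban [4] give a model of this kind for the triangle. △

To state the constraints that survive negative weights, we need some standard terminology. A *hidden path* is a directed path whose interior nodes are all hidden. For $v\in V$, let $\mathrm{pa}(v)$ be the set of observed nodes with a hidden path to $v$; a single edge counts. For $C\subseteq V$, put $\mathrm{pa}(C)=\bigcup_{v\in C}\mathrm{pa}(v)$ and $C^+=C\cup\mathrm{pa}(C)$. A node $v\in C$ is *childless in $C$* if $v\notin\mathrm{pa}(C)$.

Two distinct observed nodes are *confounded* if some hidden node has hidden paths to both. This defines an undirected graph on $V$. The *districts* of $C$ are the components of the subgraph induced on $C$, and $C$ is *connected* if it has exactly one district.

**Definition 2.** A family $\mathcal R$ of subsets of $V$ is *closed* if, for each $R\in\mathcal R$, it contains the districts of $R$, and contains $R\setminus\{v\}$ whenever $v$ is childless in $R$. We write $\langle\mathcal E\rangle$ for the smallest closed family containing $\mathcal E$, and $\langle V\rangle$ for $\langle\{V\}\rangle$.

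A *nested system* on a closed family $\mathcal R$ consists of real functions $q_R$ on $\mathcal X_V$, for $R\in\mathcal R$, such that

- **(S0)** $q_\emptyset=1$, and $q_R$ depends only on $x_{R^+}$;
- **(S1)** $q_R=\prod_Dq_D$, where $D$ ranges over the districts of $R$;
- **(S2)** $\sum_{x_v}q_R=q_{R\setminus\{v\}}$ whenever $v$ is childless in $R$.

The *nested Markov model* $\mathcal N(G)$ consists of the distributions that equal $q_V$ in some nonnegative system on $\langle V\rangle$. □

This is the recursive factorization of Evans and Richardson [6], with one kernel for each set, however that set is reached from $V$. For strictly positive distributions the kernels are known not to depend on the route [11], so our definition is the usual one.

**Example 2.** The Verma graph is $1\to2\to3\to4$, with a hidden parent of $2$ and $4$. The districts of $V$ are $\{1\}$, $\{3\}$, and $\{2,4\}$. For a positive distribution $P$, the system must have
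$$q_{24}=P(x_2\mid x_1)\,P(x_4\mid x_1,x_2,x_3).$$
Node $2$ is childless in $\{2,4\}$, so $\sum_{x_2}q_{24}=q_4$. By (S0), this sum does not depend on $x_1$. That is the Verma constraint. △

For ordinary models, the next result is due to Tian and Pearl [12]. The argument makes no use of positivity.

**Proposition 1.** *The responses of a signed model form a nested system on the family of all subsets of $V$.*

Our main result is the converse, for every closed family.

**Theorem 2.** *Every nested system on a closed family $\mathcal R$ is given by the responses $(q_R)_{R\in\mathcal R}$ of a signed model on $G$. The model can be chosen to have either one of the following properties:*

*(a) the kernels of all hidden nodes are nonnegative;*

*(b) every observed node with a hidden parent is a deterministic function of its parents.*

Taking $\mathcal R=\langle V\rangle$ answers the question from the introduction. It also shows that the answer does not depend on where the negative weights are permitted.

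**Corollary 3.** *For every $G$, the following hold.*

*(a) $\mathcal Q(G)$ is the set of probability distributions that equal $q_V$ in some real-valued system on $\langle V\rangle$. In particular, $\mathcal N(G)\subseteq\mathcal Q(G)$.*

*(b) A strictly positive distribution lies in $\mathcal Q(G)$ if and only if it lies in $\mathcal N(G)$.*

*(c) $\mathcal Q(G)$ is unchanged if negative entries are allowed only in the kernels of hidden nodes, or only in the kernels of observed nodes that have a hidden parent.*

Positivity cannot be dropped from part (b).

**Example 3.** Take the Verma graph with binary variables, and let $P$ be uniform on $(0,0,0,0)$ and $(1,0,0,1)$. Thus $X_4$ copies $X_1$, although the variables between them are constant.

Suppose that $P=q_V$ in a nonnegative system. The marginals of $P$ force $q_1=1/2$, and force $q_3=1$ at $x_2=x_3=0$. Hence $q_{24}=1$ whenever $x_2=x_3=0$ and $x_4=x_1$. Summing over $x_2$ gives $q_4\ge1$ at $x_3=0$ for both values of $x_4$. These two values must add up to $1$, so $P\notin\mathcal N(G)$.

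Now let $q_1=q_4=\frac12$, $q_2=\mathbf 1[x_2=0]$, $q_3=\mathbf 1[x_3=x_2]$, and
$$q_{24}=\begin{cases}\mathbf 1[x_4=x_1]&x_3=0,\ x_2=0,\\ \frac12-\mathbf 1[x_4=x_1]&x_3=0,\ x_2=1,\\ \frac12\,\mathbf 1[x_2=0]&x_3=1.\end{cases}$$
Then $\sum_{x_4}q_{24}=q_2$ and $\sum_{x_2}q_{24}=q_4$. Defining the remaining members by (S1) gives a system with $q_V=q_1q_3q_{24}=P$. So $P\in\mathcal Q(G)$. △

The nonnegative systems form a compact set, so this $P$ is not even a limit of positive nested distributions.

## 3 Nested Systems and Independent Mechanisms

We now explain the construction behind Theorem 2. The first step replaces the graph by a hypergraph of mechanisms. The second supplies the noise that drives them.

### 3.1 Superposing Mechanisms with Shared Targets

To a closed family $\mathcal R$, associate the directed hypergraph
$$\mathcal A_{\mathcal R}=\big\{\,S^+\setminus S\ \longrightarrow\ S\ :\ S\in\mathcal R\text{ connected}\,\big\}.$$
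As in [10], a variable may be a target of many hyperarcs. There, mechanisms with a common target must agree on its value. Here, each mechanism contributes a correction of total weight zero, and we add the corrections.

**Definition 3.** Let $S$ be connected, and let $H(S)$ be its set of childless nodes. A *mechanism on $S$* is a real function $\Delta_S$ of $x_{S^+}$ such that $\sum_{x_h}\Delta_S=0$ for every $h\in H(S)$. These functions form a vector space $W_S$.

Given a mechanism for each connected set, their *superposition* on $C\subseteq V$ is
$$E_C(\Delta)=\sum_{F}\ \prod_{S\in F}\Delta_S\prod_{v\in C\setminus\bigcup F}\frac1{n_v}.\tag{1}$$
Here $F$ ranges over all collections of pairwise disjoint connected subsets of $C$, including the empty collection. We say that $\Delta$ lies *along $\mathcal A_{\mathcal R}$* if $\Delta_S=0$ for $S\notin\mathcal R$. □

Each term of (1) switches on some mechanisms with disjoint targets, and leaves the other variables uniform.

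**Theorem 4.** *The map $\Delta\mapsto(E_R(\Delta))_{R\in\mathcal R}$ is a bijection from the collections of mechanisms along $\mathcal A_{\mathcal R}$ to the nested systems on $\mathcal R$. The map and its inverse are both polynomial.*

Formula (1) has the form of a polymer partition function [7]. For $\mathcal R=\langle V\rangle$, it is a variant of the parametrization of Evans and Richardson [6], and the spaces $W_S$ are the pieces of the tangent space computed by Evans [5]. The advantage of this form is that we can implement it exactly inside $G$.

### 3.2 From Mechanisms to Witnesses

There are two obstacles. No single target of a mechanism need see all its inputs, and no single hidden variable need reach all its targets.

We deal with the inputs first. The set $S^+$ is the disjoint union of $H(S)$ and $\mathrm{pa}(S)$. Let $A_S$ be the set of $\alpha\in\mathcal X_{S^+}$ with $\alpha_h\ne0$ for every $h\in H(S)$. For $\alpha\in A_S$ and $v\in S$, let $\alpha'_v=0$ if $\alpha_v\neq0$, and $\alpha'_v=1$ otherwise. Define
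$$\psi_{S,\alpha,v}=\big(\mathbf 1[x_v=\alpha_v]-\mathbf 1[x_v=\alpha'_v]\big)\prod_{u\in\mathrm{pa}(v)}\mathbf 1[x_u=\alpha_u].$$
This function depends only on $x_v$ and $x_{\mathrm{pa}(v)}$, and it sums to zero over $x_v$.

**Lemma 5.** *The products $\prod_{v\in S}\psi_{S,\alpha,v}$, for $\alpha\in A_S$, form a basis of $W_S$. The coefficient of the $\alpha$th product in $\Delta_S$ is $\Delta_S(\alpha)$.*

It remains to make the targets of a mechanism act together. Passing noise along a connected set is also the device behind Evans's tangent-space calculation [5]. We arrange for every unwanted term to cancel, at all orders.

**Construction 4.** For each connected $S\in\mathcal R$, fix a spanning tree $\tau_S$ of confounded pairs in $S$. For each $\alpha\in A_S$ and each edge $e\in\tau_S$, take a fair sign $\varepsilon_{S,\alpha,e}$, all independent. The signs with first index $S$ make up the noise variable $U_S$ of the hyperarc with targets $S$.

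Choose real numbers $t_{S,\alpha,v}$, for $v\in S$, that have absolute value $|\Delta_S(\alpha)|^{1/|S|}$ and product $\Delta_S(\alpha)$. Give node $v$ the kernel
$$\kappa_v=\frac1{n_v}+\sum_{S\ni v}\ \sum_{\alpha\in A_S}t_{S,\alpha,v}\,\psi_{S,\alpha,v}\prod_{e\in\tau_S:\ v\in e}\varepsilon_{S,\alpha,e},\tag{2}$$
where $S$ ranges over the connected members of $\mathcal R$. □

The kernel $\kappa_v$ sums to one over $x_v$. It uses only $x_{\mathrm{pa}(v)}$ and the signs on edges at $v$. Each sign is needed by just two nodes, which are confounded, so a hidden node can deliver it to both.

**Proposition 6.** *If $\Delta$ lies along $\mathcal A_{\mathcal R}$, then for every $C\subseteq V$,*
$$\mathbb E_\varepsilon\prod_{v\in C}\kappa_v=E_C(\Delta).$$

This gives Theorem 2(a). For part (b), we derandomize each $\kappa_v$ by the product distribution on response functions [3; 10, Appendix A.1], which works equally well with negative weights.

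## 4 Signed Models and Equality Constraints

Signed models also tell us about ordinary ones. When the mechanisms are small, Construction 4 has no negative entries.

**Proposition 7.** *A system on $\mathcal R$ is realized by an ordinary model on $G$ if its mechanisms satisfy*
$$\sum_{S\ni v}\ \sum_{\alpha\in A_S}|\Delta_S(\alpha)|^{1/|S|}\le\frac1{n_v}\qquad\text{for every }v\in V.$$

So the ordinary models contain an explicit neighbourhood of the uniform system, within the space of all systems. No polynomial equation can separate them from the rest of that space.

To state the consequence, let $\mathcal E$ be a nonempty family of subsets of $V$. We view $C\in\mathcal E$ as the experiment that intervenes on $V\setminus C$, at every setting, and records $X_C$. The *data* are the functions $(q_C)_{C\in\mathcal E}$. An *equality constraint* is a polynomial in their entries that vanishes on the data of every ordinary model on $G$.

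**Theorem 8.** *Let $\mathcal R=\langle\mathcal E\rangle$. Let $I$ be the ideal generated by (S0)–(S2) in the real polynomial ring on the entries of $(q_R)_{R\in\mathcal R}$.*

*(a) The equality constraints are exactly the members of $I$ that involve only the entries of $(q_C)_{C\in\mathcal E}$.*

*(b) Strictly positive data satisfy every equality constraint if and only if they extend to a nested system on $\mathcal R$. The extension is then unique and strictly positive.*

*(c) The Zariski closure of the set of ordinary data is irreducible, of dimension*
$$d=\sum_{\substack{S\in\mathcal R\\ \text{connected}}}\ \prod_{h\in H(S)}(n_h-1)\prod_{u\in\mathrm{pa}(S)}n_u.$$

For $\mathcal E=\{V\}$, parts (b) and (c) recover Evans's theorem [5]. For closed $\mathcal E$, such as the family of all experiments, part (a) lists generators of the whole ideal. In general, part (b) gives a complete test for positive data: compute each $q_R$ by the formulas of Lemma 9 below, and check (S0)–(S2).

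**Example 4.** Take binary variables $1\to2\to3$, with one hidden parent of $1$ and $2$, and another of $2$ and $3$. Suppose that we observe the system, and also intervene on node $1$. Then $\mathcal E=\{123,23\}$, and the connected members of $\langle\mathcal E\rangle$ are $123$, $12$, $1$, $23$, and $2$. So $d=4+2+1+4+2=13$. This is the dimension $7+6$ of unrestricted data, so no equality relates the two experiments.

If we also intervene on node $2$, we add the set $13$, with districts $\{1\}$ and $\{3\}$. The only new connected set is $\{3\}$, and the only new condition is that $q_{13}=q_1q_3$ for some kernel $q_3(x_3\mid x_2)$. △

## 5 Discussion and Conclusions

For positive distributions, the nested Markov model is exactly what a causal graph generates when its mechanisms need not be positive. The same holds for any collection of experiments. The link is a hypergraph of mechanisms with shared targets and independent noise. One consequence is that hidden variables shared by pairs suffice: the quasi set depends only on the sets $\mathrm{pa}(v)$ and on which pairs are confounded.

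Our results have limits. The state spaces are finite, and each experiment must be run at all settings and record all remaining observed variables. Proposition 7 is a sufficient condition for an ordinary model, and does not describe the inequality constraints.

Two questions seem natural. The first is how much negativity a given distribution requires, since Construction 4 makes no attempt to minimize it. The second is when two graphs have the same nested model. By Theorem 4, this asks when superpositions along two different hypergraphs coincide, and we do not know a graphical criterion.

## A Proofs

We start with two basic facts about systems. We then prove the results of Section 3, and deduce the others from them.

### A.1 Basic Properties of Nested Systems

**Proof of Proposition 1.** Let $L(C)$ be the set of hidden nodes with a hidden path to a member of $C$. A hidden node outside $L(C)$ has no child in $C\cup L(C)$. So we can sum out these nodes in reverse topological order, each contributing a factor of $1$. This gives
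$$q_C=\sum_{x_{L(C)}}\ \prod_{w\in C\cup L(C)}k_w.\tag{3}$$

Every observed parent of a node in $C\cup L(C)$ lies in $\mathrm{pa}(C)$. This proves (S0).

The sets $L(D)$, for the districts $D$ of $C$, partition $L(C)$, since a hidden node with hidden paths to two observed nodes makes them confounded. The factors indexed by $D\cup L(D)$ involve no hidden variable outside $L(D)$. So (3) splits over districts, which proves (S1).

If $v$ is childless in $C$, then $x_v$ occurs in no factor of (3) other than $k_v$. Summing over $x_v$ removes that factor. The hidden nodes in $L(C)\setminus L(C\setminus\{v\})$ then sum out as before, leaving $q_{C\setminus\{v\}}$. This proves (S2). ∎

The formula in the next lemma is that of Tian and Pearl [12]. We check that it follows from (S0)–(S2) alone.

**Lemma 9.** *Let $q$ be a real-valued system on $\langle\mathcal E\rangle$, with $q_C$ strictly positive for every $C\in\mathcal E$. Then every $q_R$ is strictly positive. Moreover, $q_R$ is obtained from $(q_C)_{C\in\mathcal E}$ by a formula that does not depend on $q$ and uses only sums, products, and quotients.*

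**Proof.** It suffices to treat the two steps that generate $\langle\mathcal E\rangle$, starting from a set $R$ with $q_R>0$. Removing a childless node is covered by (S2).

For districts, list $R$ as $v_1,\dots,v_m$ in a topological order of $G$, and put $R_i=\{v_1,\dots,v_i\}$. Each $v_i$ is childless in $R_i$. So each $q_{R_i}$ is obtained from $q_R$ by summation, and is positive. For the same reason, $D\cap R_i$ belongs to the family for every district $D$ of $R$.

The districts of $R_i$ are exactly the districts of the sets $D\cap R_i$. Hence (S1) gives $q_{R_i}=\prod_Dq_{D\cap R_i}$. In particular, none of these factors vanishes anywhere. If $v_i\in D$, it follows that
$$\frac{q_{R_i}}{q_{R_{i-1}}}=\frac{q_{D\cap R_i}}{q_{D\cap R_{i-1}}}.$$
Multiplying over these $i$ gives
$$q_D=\prod_{i:\,v_i\in D}\frac{q_{R_i}}{q_{R_{i-1}}}>0.\qquad∎$$

### A.2 Results on Mechanisms

**Proof of Theorem 4.** We first show that, for any collection of mechanisms, $(E_C(\Delta))_{C\subseteq V}$ is a system.

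For (S0), we have $E_\emptyset=1$, and $S\subseteq C$ implies $S^+\subseteq C^+$. For (S1), each connected subset of $C$ lies in one district of $C$. So choosing $F$ amounts to choosing a collection in each district separately.

For (S2), let $v$ be childless in $C$. If $S\subseteq C\setminus\{v\}$, then $v\notin S^+$, so $\Delta_S$ does not depend on $x_v$. Consider a term of (1) in which $v$ belongs to some $S\in F$. Then $v\in H(S)$, and $\Delta_S$ is the only factor depending on $x_v$, so the term sums to zero over $x_v$. In every other term, the sum over $x_v$ cancels the factor $1/n_v$. What remains is $E_{C\setminus\{v\}}(\Delta)$.

Now let $q$ be a system on $\mathcal R$. For connected $S$, the only collection in $E_S$ that contains $S$ is $F=\{S\}$. Hence
$$E_S=\Delta_S+E'_S,$$
where $E'_S$ involves only mechanisms on proper subsets of $S$. So any preimage of $q$ must satisfy
$$\Delta_S=q_S-E'_S\quad(S\in\mathcal R),\qquad\Delta_S=0\quad(S\notin\mathcal R).\tag{4}$$
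This recursion determines $\Delta$ as a polynomial function of $q$, which proves injectivity.

For surjectivity, define $\Delta$ by (4). We prove by induction on $|R|$, for $R\in\mathcal R$, that $E_R(\Delta)=q_R$, and that $\Delta_R\in W_R$ if $R$ is connected. The case $R=\emptyset$ is immediate. If $R$ has several districts, then (S1) and the induction hypothesis give
$$E_R=\prod_DE_D=\prod_Dq_D=q_R.$$

If $R$ is connected, then $E_R=q_R$ by (4). By induction, each $\Delta_S$ with $S\subsetneq R$ is a mechanism, possibly zero. The function $E'_R$ is the superposition of these mechanisms, with the mechanism on $R$ set to zero. So it satisfies (S0) and (S2). Thus $\Delta_R$ depends only on $x_{R^+}$, and for $h\in H(R)$,
$$\sum_{x_h}\Delta_R=q_{R\setminus\{h\}}-E_{R\setminus\{h\}}=0.$$
The last equality uses the induction hypothesis and the fact that $R\setminus\{h\}\in\mathcal R$. Hence $\Delta_R\in W_R$. ∎

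**Proof of Lemma 5.** The space $W_S$ is a tensor product. Its factors are the zero-sum functions on $\mathcal X_h$, for $h\in H(S)$, and all functions on $\mathcal X_u$, for $u\in\mathrm{pa}(S)$. It therefore has the basis
$$b_\alpha=\prod_{h\in H(S)}\big(\mathbf 1[x_h=\alpha_h]-\mathbf 1[x_h=0]\big)\prod_{u\in\mathrm{pa}(S)}\mathbf 1[x_u=\alpha_u],\qquad\alpha\in A_S.$$
For $\beta\in A_S$ we have $b_\alpha(\beta)=\mathbf 1[\alpha=\beta]$. So the coefficient of $b_\alpha$ in $\Delta_S$ is $\Delta_S(\alpha)$.

The product $\prod_{v\in S}\psi_{S,\alpha,v}$ contains the indicator $\mathbf 1[x_u=\alpha_u]$ for every $u\in\mathrm{pa}(S)$. If $v\in S\setminus H(S)$, then $v\in\mathrm{pa}(S)$, and this indicator absorbs the difference $\mathbf 1[x_v=\alpha_v]-\mathbf 1[x_v=\alpha'_v]$. If $v\in H(S)$, then $\alpha'_v=0$. So the product equals $b_\alpha$. ∎

**Proof of Proposition 6.** Expand $\prod_{v\in C}\kappa_v$ using (2). In each term, every $v\in C$ selects either the constant $1/n_v$ or one index $(S,\alpha)$ with $v\in S$. Let $Z_{S,\alpha}\subseteq S\cap C$ be the set of nodes that select $(S,\alpha)$.

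The sign $\varepsilon_{S,\alpha,e}$ occurs once for each endpoint of $e$ in $Z_{S,\alpha}$. The signs are independent and fair. So their product has expectation $1$ if each occurs zero or two times, and expectation $0$ otherwise. Since $\tau_S$ is a spanning tree of $S$, the first case holds exactly when every $Z_{S,\alpha}$ is either empty or equal to $S$.

The surviving terms therefore correspond to a collection $F$ of pairwise disjoint connected subsets of $C$, all in $\mathcal R$, together with one $\alpha\in A_S$ for each $S\in F$. Such a set $S$ contributes the factor
$$\prod_{v\in S}t_{S,\alpha,v}\,\psi_{S,\alpha,v}=\Delta_S(\alpha)\prod_{v\in S}\psi_{S,\alpha,v}.$$
By Lemma 5, the sum of these factors over $\alpha$ is $\Delta_S$. Each node outside $\bigcup F$ contributes $1/n_v$. Summing over $F$ gives (1). ∎

### A.3 Results on Signed Models

**Proof of Theorem 2.** Let $\Delta$ be the mechanisms that Theorem 4 assigns to the system, and apply Construction 4.

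*(a)* For each confounded pair $e$, choose a hidden node $\ell(e)$ with hidden paths to both its members. Give each hidden node $\ell$ a noise variable $N_\ell$, consisting of the signs $\varepsilon_{S,\alpha,e}$ with $\ell(e)=\ell$. Let $\pi_\ell$ be its uniform distribution.

Proceeding in topological order, let the state of $\ell$ consist of $N_\ell$ and a copy of the states of its parents. The kernel of $\ell$ is $\pi_\ell(N_\ell)$ times the indicator that the copy is correct. For fixed $x_V$, summing over $x_L$ then amounts to summing over the noise variables with weight $\prod_\ell\pi_\ell$.

On configurations of nonzero weight, the parents of an observed node $v$ reveal $x_{\mathrm{pa}(v)}$. They also reveal $N_\ell$ for every $\ell$ with a hidden path to $v$. Fixing one path along which to read each of these values, we can therefore take $k_v=\kappa_v$. By Proposition 6, the response on each $R\in\mathcal R$ is $E_R(\Delta)=q_R$.

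*(b)* Start from this model, and let $v$ be an observed node with a hidden parent $\ell$. Let $Y_v$ be the finite set of joint values of $x_{\mathrm{pa}(v)}$ and the signs used in $\kappa_v$. For each function $g:Y_v\to\mathcal X_v$, put
$$\rho_v(g)=\prod_{y\in Y_v}\kappa_v(g(y)\mid y).$$
Since each $\kappa_v(\cdot\mid y)$ sums to one, distributivity gives
$$\sum_g\rho_v(g)=1,\qquad\sum_g\rho_v(g)\,\mathbf 1[g(y)=x_v]=\kappa_v(x_v\mid y).$$

Add a component $g_v$ to $N_\ell$, multiply $\pi_\ell$ by $\rho_v(g_v)$, and let $v$ output $g_v(y)$. Do this for every such $v$. In the response on $C$, summing out $g_v$ restores the factor $\kappa_v$ if $v\in C$, and gives $1$ otherwise. So all responses are unchanged. ∎

**Proof of Corollary 3.** Part (a) combines Proposition 1 and Theorem 2. For part (b), if $q_V$ is strictly positive, then Lemma 9 shows that its whole system on $\langle V\rangle$ is strictly positive.

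For part (c), let $P\in\mathcal Q(G)$, and take either model from Theorem 2. It remains to remove negative entries from the kernel of an observed node $v$ that has no hidden parent. Such a kernel involves no hidden variable, so
$$P=k_v\,q_{V\setminus\{v\}}.$$

Let $B$ be the set of observed nodes other than $v$ and its descendants. By (S2), $q_B$ and $q_{B\cup\{v\}}$ are marginals of $P$. Also $q_{B\cup\{v\}}=k_vq_B$. So if a parent configuration $y$ has $P(y)>0$, then $k_v(\cdot\mid y)=P(\cdot\mid y)$ is already nonnegative.

If $P(y)=0$, choose $z$ with $k_v(z\mid y)\ne0$. Since $P$ vanishes at all configurations extending $y$, the function $q_{V\setminus\{v\}}$ vanishes at all configurations extending $y$ with $x_v=z$. Replacing $k_v(\cdot\mid y)$ by the point mass at $z$ therefore leaves $P$ unchanged. Apply this to each such node $v$ in turn. ∎

### A.4 Results on Equality Constraints

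**Proof of Proposition 7.** We have $|\psi_{S,\alpha,v}|\le1$ and $|t_{S,\alpha,v}|=|\Delta_S(\alpha)|^{1/|S|}$. So the hypothesis makes every kernel (2) nonnegative, and the model of Theorem 2(a) is ordinary. ∎

**Proof of Theorem 8.** By Lemma 5, the numbers $\theta_{S,\alpha}=\Delta_S(\alpha)$ identify the collections of mechanisms along $\mathcal A_{\mathcal R}$ with $\mathbb R^d$. Write $E(\theta)$ for the corresponding system. By Proposition 1 and Theorem 4, the data of every ordinary model are given by some $E(\theta)$. By Proposition 7, $E(\theta)$ comes from an ordinary model for all $\theta$ near $0$. A polynomial that vanishes on an open set is zero. So, for a polynomial $p$ in the data,
$$p\text{ is an equality constraint}\iff p\circ E\text{ is the zero polynomial}.\tag{5}$$

*(a)* If $p\in I$, then $p$ vanishes on every system, so $p\circ E=0$.

Conversely, suppose that $p\circ E=0$. Let $K$ be the quotient of the polynomial ring by $I$. The images in $K$ of the variables $q_R(x)$ form a $K$-valued solution $\bar q$ of (S0)–(S2). The proofs of Theorem 4 and Lemma 5 use only ring operations and multiplication by real constants, so they apply over $K$. Hence $\bar q=E(\bar\theta)$ for some $\bar\theta\in K^d$. Then $p(\bar q)=(p\circ E)(\bar\theta)=0$ in $K$, which says that $p\in I$.

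*(b)* Data that extend to a system satisfy all equality constraints, by (5). Lemma 9 shows that the extension is unique and strictly positive.

For the converse, fix for each $R\in\mathcal R$ a formula $f_R$ as in Lemma 9, taking $f_C=q_C$ for $C\in\mathcal E$. These formulas use no subtraction, so they are defined on all strictly positive data. Substitute them into (S0)–(S2). Each resulting equation has the form $p/r=0$, where $p$ and $r$ are polynomials in the data and $r$ is positive on all strictly positive data.

For $\theta$ near $0$, the system $E(\theta)$ is strictly positive, so Lemma 9 shows that it satisfies these equations. Hence $p\circ E=0$, and $p$ is an equality constraint by (5). Thus, for strictly positive data that satisfy all equality constraints, the functions $f_R$ form a system extending the data.

*(c)* By (5), the ordinary data have the same Zariski closure as the image of the polynomial map $\theta\mapsto(E_C(\theta))_{C\in\mathcal E}$. This closure is irreducible, and has dimension at most $d$. Near $\theta=0$, the map has a smooth left inverse, obtained by composing the formulas $f_R$ with the recursion (4). So its derivative at $0$ has rank $d$, and the dimension is exactly $d$. ∎
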